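\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathrm G}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\IL}{\mathrm{IL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\title{The growth rate of isospectral families of locally symmetric manifolds}
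\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a semisimple Lie group without compact factors that contains an irreducible lattice. We prove that for all large $x$ there are $x^{c\log x}$ pairwise isospectral, pairwise non-isometric closed $H$-locally symmetric manifolds of volume at most $x$. This improves the bound $x^{c\log x/(\log\log x)^2}$ of Belolipetsky and Linowitz and proves their conjecture for groups of type $\mathrm A_1$. For simple groups of higher rank the new bound is optimal up to the value of $c$. This is unconditional outside types $\mathrm A_n$, $\mathrm D_4$, $\mathrm E_6$. We also show that Sunada's method cannot give faster growth for any $H$, and that the Belolipetsky--Linowitz rate is already attained by the covers of any single irreducible manifold.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a nontrivial connected semisimple Lie group with finite centre and no compact factors. We write $\fh$ for its Lie algebra and $X$ for its symmetric space. We assume that $H$ contains an irreducible lattice. Equivalently, all simple factors of $\fh\otimes\C$ have the same type \cite{BH,Ma}.

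Following \cite{BLi}, let $\IL_H(x)$ be the largest number of pairwise non-conjugate cocompact irreducible lattices $\Gamma<H$ of covolume at most $x$ whose quotients $\Gamma\backslash X$ all have the same Laplace spectrum. Let $\mathrm L_H(x)$ be the number of conjugacy classes of all irreducible lattices of covolume at most $x$.

\subsection*{Previous results}
Using Sunada's method \cite{Su}, Brooks, Gornet and Gustafson \cite{BGG} proved $\IL_H(x)\ge x^{c\log x}$ for $H=\PSL_2(\R)$, along a sequence of values of $x$. McReynolds \cite{Mc} extended this to real hyperbolic spaces and the complex hyperbolic plane, using lattices that virtually map onto nonabelian free groups. He also proved that $\IL_H(x)$ is not polynomially bounded for any simple $H$. The best general bound known to us is due to Belolipetsky and Linowitz \cite[Theorem 1.1]{BLi}: if $H$ has no factor of type $\mathrm A_1$, then
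\begin{equation}\label{eq:old}
\IL_H(x)\ge x^{c\log x/(\log\log x)^2}.
\end{equation}
They conjectured that \eqref{eq:old} also holds for groups of type $\mathrm A_1$ with more than one factor \cite[Conjecture 1.2]{BLi}. They also raised the possibility that the true rate is $x^{c\log x}$. They showed that this lower bound would follow from a positive answer to an open problem on number fields of bounded root discriminant in which a fixed prime stays inert \cite[Problem 4.2]{BLi}.

In the other direction, Belolipetsky and Lubotzky \cite[Theorem 1(ii)]{BLu} proved that
\begin{equation}\label{eq:upper}
\mathrm L_H(x)\le x^{b\log x}
\end{equation}
for large $x$ when $H$ is simple of real rank at least $2$, assuming the congruence subgroup property (CSP) and the Margulis--Platonov conjecture (MP). Both hypotheses are known outside types $\mathrm A_n$, $\mathrm D_4$, $\mathrm E_6$; see \cite[\S1]{BLu}.

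\subsection*{New results}
Call two lattices in $H$ \emph{equivalent} if their images in the adjoint group $\Ad H$ differ by an automorphism of the Lie group $\Ad H$. Inequivalent lattices are non-conjugate and have non-isometric quotients.

Call two finite index subgroups $\Delta_1,\Delta_2$ of a group $\Gamma$ \emph{almost conjugate} if $\C[\Gamma/\Delta_1]\cong\C[\Gamma/\Delta_2]$ as representations of $\Gamma$. If $\Gamma$ is a cocompact lattice in $H$, induction in stages then gives $L^2(\Delta_1\backslash H)\cong L^2(\Delta_2\backslash H)$. So the two quotients of $X$ are isospectral on functions and on forms of every degree. This is Sunada's method.

\begin{mainthm}\label{A}
There is $c=c(H)>0$ such that, for all sufficiently large $x$,
\[
\IL_H(x)\ge x^{c\log x}.
\]
More precisely, $H$ contains at least $x^{c\log x}$ pairwise inequivalent cocompact irreducible arithmetic lattices of covolume at most $x$ which are pairwise almost conjugate in a common lattice. If $H$ is linear, they can be taken torsion-free.
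\end{mainthm}

There is no restriction on the type or rank of $H$. In particular Theorem~\ref{A} proves a stronger form of \cite[Conjecture 1.2]{BLi}. Since $\IL_H\le\mathrm L_H$, combining it with \eqref{eq:upper} determines the growth rate in higher rank.

\begin{cor}
Let $H$ be simple, with trivial centre and real rank at least $2$. If $H$ has type $\mathrm A_n$, $\mathrm D_4$ or $\mathrm E_6$, assume CSP and MP. Then
\[
\log\IL_H(x)\asymp\log \mathrm L_H(x)\asymp(\log x)^2\qquad(x\to\infty).
\]
\end{cor}

Our second theorem shows, with no conjectural hypothesis and in every rank, that Theorem~\ref{A} is the limit of Sunada's method.

\begin{mainthm}\label{B}
There is an absolute constant $b_1$ such that, in any group, a family of pairwise almost conjugate subgroups of index $n$ has at most $n^{\log_2 n+b_1}$ members.

Consequently, let $H$ have trivial centre, and let $\mathrm S_H(x)$ be the largest number of pairwise inequivalent cocompact irreducible lattices in $H$ of covolume at most $x$ that are almost conjugate in a common lattice of $\Aut(H)$. Then $\log\mathrm S_H(x)\asymp(\log x)^2$.
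\end{mainthm}

In Theorem~\ref{A}, as in \cite{BLi}, the commensurability class varies with $x$. A fixed lattice with CSP could not suffice, since it has only $n^{O(\log n/\log\log n)}$ subgroups of index at most $n$ \cite[Chapter 6]{LS}. The older rate \eqref{eq:old}, however, is attained inside every lattice.

\begin{mainthm}\label{C}
Let $H$ have trivial centre and let $\Gamma<H$ be any cocompact irreducible lattice. There is $c=c(\Gamma)>0$ such that, for all large $n$, the group $\Gamma$ has at least $n^{c\log n/(\log\log n)^2}$ pairwise almost conjugate, pairwise inequivalent subgroups of index at most $n$.
\end{mainthm}

\subsection*{The main idea}
The papers \cite{BGG,Mc,BLi} use twisted subgroups of Heisenberg groups. To obtain $p^{cd^2}$ such subgroups from a number field of degree $d$, the argument of \cite{BLi} needs a residue field whose degree over $\F_p$ is proportional to $d$. We show that the residue field can be replaced by an arbitrary product of finite fields of characteristic $p$, even $\F_p^d$. All that is needed is a pair of large subspaces between which multiplication has no zero divisors. The splitting of $p$ then becomes irrelevant, and we can use class field towers as in \cite{BLu}. Thus we bypass \cite[Problem 4.2]{BLi}; we do not solve it.

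\section{Almost conjugate subgroups from intersecting codes}

Two subgroups of a finite group are almost conjugate if and only if they meet each conjugacy class in the same number of elements. Almost conjugacy is preserved by three operations:
\begin{itemize}
\item passing to an overgroup of finite index (induce the representations);
\item taking preimages under a surjection (inflate them);
\item taking images under a surjection (take the invariants of the kernel).
\end{itemize}

In this section $R$ is a finite product of finite fields of characteristic $p$. Put $n=\dim_{\F_p}R$ and $m=\lfloor n/5\rfloor$. For $R=\F_2^n$, the next lemma is the standard probabilistic construction of intersecting codes; see \cite{CL}.

\begin{lemma}\label{codes}
There are $m$-dimensional $\F_p$-subspaces $A,B\subset R$ such that $ab\ne0$ for all nonzero $a\in A$ and nonzero $b\in B$.
\end{lemma}

\begin{proof}
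Two independent uniform elements of $\F_q$ have product zero with probability $(2q-1)/q^2$. This is at most $q^{-2/5}$: we have $(3/4)^5<1/4$ and $(5/9)^5<1/9$, while $2/q\le q^{-1/2}$ for $q\ge4$. So two independent uniform elements of $R$ have product zero with probability at most $p^{-2n/5}$.

Choose linear maps $\varphi,\psi\colon\F_p^m\to R$ independently and uniformly. For fixed nonzero $u,u'\in\F_p^m$, the pair $(\varphi(u),\psi(u'))$ is uniform in $R^2$. There are fewer than $p^{2m}\le p^{2n/5}$ such pairs $(u,u')$. Hence for some $\varphi,\psi$ all the products $\varphi(u)\psi(u')$ are nonzero. These two maps are then injective, and we take their images.
\end{proof}

For $t\in R$, define the \emph{shear} $s_t\colon R^2\to R^2$ by $s_t(y,z)=(y,z+ty)$.

\begin{prop}\label{finite}
Let $Q$ be a finite group containing the additive group $R^2$. Suppose that every shear is induced by conjugation by an element of $Q$. Then $R^2$ has $p^{m^2}$ distinct subgroups which are pairwise almost conjugate in $Q$.
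\end{prop}

\begin{proof}
Take $A,B$ from Lemma~\ref{codes}, and let $B^*$ be the dual of $B$ over $\F_p$. Define
\[
\ell\colon R\to B^*,\qquad \ell(z)(b)=\Tr_{R/\F_p}(bz).
\]
The trace form on $R$ is nondegenerate, so $\ell$ is onto. Moreover,
\begin{equation}\label{eq:onto}
\ell(yR)=B^*\qquad\text{for every nonzero }y\in A.
\end{equation}
Otherwise some nonzero $b\in B$ would satisfy $\Tr(byt)=0$ for all $t\in R$. This would give $by=0$, contrary to the choice of $A$ and $B$.

For each of the $p^{m^2}$ linear maps $f\colon A\to B^*$, put
\[
W_f=\{(y,z)\in A\times R:\ \ell(z)=f(y)\}.
\]
These are subgroups of $R^2$, and they are distinct because $\ell$ is onto. Consider an orbit $\Omega=\{y\}\times(z+yR)$ of the group of shears.
\begin{itemize}
\item If $y\notin A$, then $W_f\cap\Omega$ is empty.
\item If $y=0$, then $\Omega$ is one point, which lies in $W_f$ exactly when $\ell(z)=0$.
\item If $0\ne y\in A$, then $|W_f\cap\Omega|=|yR|/p^m$, by \eqref{eq:onto}.
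\end{itemize}
In each case $|W_f\cap\Omega|$ does not depend on $f$. Every conjugacy class of $Q$ meets $R^2$ in a union of such orbits, so the $W_f$ are almost conjugate.
\end{proof}

Taking $R=\F_2^n$ and $Q=R^2\rtimes R$ gives the following. Here $D_8$ is the dihedral group of order $8$.

\begin{cor}\label{dihedral}
The group $D_8^n$ has $2^{\lfloor n/5\rfloor^2}$ distinct pairwise almost conjugate subgroups.
\end{cor}

\section{Few congruence subgroups are equivalent}\label{sec:few}

Let $k$ be a number field of degree $d$. Let $\G$ be a simply connected, absolutely almost simple $k$-group of dimension $N$, with Lie algebra $\fg$ over $k$. Suppose that the set $T$ of archimedean places $v$ with $\G(k_v)$ noncompact is nonempty, and that the connected Lie group $\widetilde H=\prod_{v\in T}\G(k_v)$ has Lie algebra $\fh$. Let $\Lambda<\G(k)$ be an arithmetic subgroup. It is an irreducible lattice in $\widetilde H$, and $\Ad\Lambda$ is one in $\Ad H$.

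For a finite place $v$, let $\cO_v$ be the valuation ring and $\F_v$ the residue field, of order $q_v$ and characteristic $p_v$. Call a nonempty finite set $S$ of finite places \emph{good} for $\Lambda$ if:
\begin{enumerate}
\item for each $v\in S$, we have $p_v>N$ and $k_v/\Q_{p_v}$ is unramified;
\item for each $v\in S$, the group $\G$ extends to a semisimple group scheme $\cG_v$ over $\cO_v$;
\item $\Lambda$ is a dense subgroup of $\prod_{v\in S}\cG_v(\cO_v)$.
\end{enumerate}
Fix a good set $S$. For $v\in S$ put
\[
L_v=\operatorname{Lie}\cG_v,\qquad \bar L_v=L_v/p_vL_v,\qquad E_v=\End_{\cO_v}(L_v).
\]
Let $P_v(j)$ be the kernel of $\cG_v(\cO_v)\to\cG_v(\cO_v/p_v^j)$, and let $\Lambda(j)=\Lambda\cap\prod_{v\in S}P_v(j)$. We use three standard facts.

\begin{itemize}
\item[(F1)] By smoothness, the reduction maps are onto, and for $j\ge1$ there is a $\cG_v(\cO_v)$-equivariant isomorphism $P_v(j)/P_v(j+1)\cong\bar L_v$. If $g$ corresponds to $\xi$, then $\Ad g\equiv1+p_v^j\ad\xi\pmod{p_v^{j+1}E_v}$.
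\item[(F2)] The Lie algebra $\bar L_v$ is absolutely simple. Indeed $p_v>N$ implies that $p_v\ge5$, and that $p_v\nmid r+1$ in type $\mathrm A_r$.
\item[(F3)] The group $P_v(1)$ is torsion-free, by Minkowski's lemma, since $p_v$ is odd and $k_v$ is unramified.
\end{itemize}

Let $\rho\colon\Ad\Lambda\to\prod_{v\in S}(E_v/p_v^2E_v)^\times$ be the reduction map. The next lemma plays the role of \cite[Corollary 5.3]{BLu}. We give a direct proof.

\begin{lemma}\label{few}
Let $\mathcal C$ be a set of pairwise equivalent lattices $\Delta$ with $\Ad\Lambda(2)\le\Delta\le\Ad\Lambda$. Then
\[
\#\{\rho(\Delta):\Delta\in\mathcal C\}\le d\prod_{v\in S}q_v^{\kappa},\qquad\text{where }\kappa=(2N^2+2)N^4.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to $k$-algebra automorphisms.}
View $E=\End_k(\fg)$ as a $\Q$-subalgebra of $\End_\R(\fh)$, acting diagonally on $\fh=\bigoplus_{v\in T}\fg\otimes_kk_v$. We claim that every $\Delta\in\mathcal C$ spans $E$ over $\Q$.

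By Borel's density theorem \cite[Theorem 4.10]{PlR}, $\Lambda(2)$ is Zariski dense in $\operatorname{Res}_{k/\Q}\G$. Over $\C$ this group is $\prod_\sigma\G^\sigma$, where $\sigma$ runs over the embeddings $k\to\C$. Its modules $\fg^\sigma$ are irreducible and pairwise non-isomorphic. So $\Delta$ spans $\prod_\sigma\End_\C(\fg^\sigma)=E\otimes_\Q\C$ over $\C$, which proves the claim.

An automorphism of $\Ad H\subset\mathrm{GL}(\fh)$ is conjugation by its differential. If it carries one member of $\mathcal C$ to another, then by the claim it induces a $\Q$-algebra automorphism of $E$. Thus $\mathcal C$ lies in one orbit of $\Aut_\Q(E)$. Since $k$ is the centre of $E$, the subgroup $\Aut_k(E)$ has index at most $d$ in $\Aut_\Q(E)$. It therefore suffices to fix $\Delta\in\mathcal C$ and prove the following: as $\alpha$ runs over the elements of $\Aut_k(E)$ with $\alpha(\Delta)\le\Ad\Lambda$, the group $\rho(\alpha(\Delta))$ takes at most $\prod_{v\in S}q_v^\kappa$ values.

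\emph{Step 2: bounded denominators.}
Fix $v\in S$ and write $p=p_v$. The $\cO_v$-span $B_v$ of $\Delta$ is a subring of $E_v$. By (F1) and density, for each $\xi\in\bar L_v$ there is an element $1+p^2A_\xi\in\Ad\Lambda(2)$, where $A_\xi\in E_v$ reduces to $\ad\xi$. Thus $p^2A_\xi\in B_v$.

By (F2) and Burnside's theorem, the operators $\ad\xi$ generate the algebra $\End_{\F_v}(\bar L_v)$. This algebra has dimension $N^2$, so it is spanned by products of at most $N^2$ of them. By Nakayama's lemma, the corresponding products of the $A_\xi$ span $E_v$. Hence
\[
p^{2N^2}E_v\subset B_v .
\]
The $k_v$-linear extension $\alpha_v$ of $\alpha$ maps $\Delta$, and hence $B_v$, into $E_v$. Therefore
\[
\alpha_v\in p^{-2N^2}\End_{\cO_v}(E_v).
\]

\emph{Step 3: counting.}
The $\cO_v$-module $\End_{\cO_v}(E_v)$ is free of rank $N^4$. So there are at most $q_v^\kappa$ possibilities for the class of $\alpha_v$ modulo $p_v^2\End_{\cO_v}(E_v)$. Since $\Delta\subset E_v$, these classes, for $v\in S$, determine $\rho(\alpha(\gamma))$ for every $\gamma\in\Delta$.
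\end{proof}

\section{Lattices of exponential covolume}

The following proposition adapts the construction of Belolipetsky and Lubotzky \cite{BLu}, including their use of Pisot numbers. We give the proof because we need every $H$, a dense enough set of degrees, and control at one prime. Note that $\widetilde H$ is determined by $\fh$ up to isomorphism. Fix a Haar measure on it.

\begin{prop}\label{base}
There are a constant $C_0$ and a prime $p$, depending only on $H$, with the following property. For every sufficiently large power of two $d$, there are $k,\G,\Lambda$ as in Section~\ref{sec:few}, with $[k:\Q]=d$, such that:
\begin{enumerate}
\item $\Lambda$ is cocompact in $\widetilde H$, of covolume at most $C_0^d$;
\item some set $S$ of places above $p$ is good for $\Lambda$ and satisfies $\sum_{v\in S}[\F_v:\F_p]\ge d/2$.
\end{enumerate}
\end{prop}

For a number field $F$, write $D_F$ for the absolute value of the discriminant and $\rd F=D_F^{1/[F:\Q]}$ for the root discriminant. We use three published results.

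\smallskip
\noindent\textbf{(I)} (Golod--Shafarevich \cite{GS}; see \cite{Ro}.) Some real quadratic field has an infinite pro-$2$ extension unramified at all places, finite and infinite. An infinite pro-$2$ group has open subgroups of every $2$-power index. So there are totally real fields of every degree $2^j$, $j\ge1$, all with the same root discriminant.

\smallskip
\noindent\textbf{(II)} (Borel--Harder \cite{BH}, Prasad--Rapinchuk \cite{PR}.) If $\bar\G_0$ is an adjoint absolutely simple $k$-group and $v_0$ is a finite place, then $H^1(k,\bar\G_0)\to\bigoplus_{v\ne v_0}H^1(k_v,\bar\G_0)$ is onto.

\smallskip
\noindent\textbf{(III)} (Prasad \cite[Theorem 3.7]{Pr}; see also \cite[\S4]{BLu}.) Suppose that the quasi-split inner form of $\G$ has splitting field $l$, with $[l:k]\le2$. Let $(P_v)$ be a coherent family of parahoric subgroups, and let $\Lambda=\G(k)\cap\prod_vP_v$. For a normalization of Haar measure depending only on $\widetilde H$, the covolume of $\Lambda$ is
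\[
D_k^{N/2}\,\bigl(D_l/D_k^{[l:k]}\bigr)^{s/2}\,c_*^{\,d}\prod_{v\text{ finite}}\varepsilon_v .
\]
Here $c_*>0$ depends only on the absolute type, and $s\ge0$ is bounded in terms of it. The factor $\varepsilon_v$ is a power of $q_v$ with exponent at most $N$, divided by the order of a finite group. Hence $\varepsilon_v\le q_v^N$. If $P_v=\cG_v(\cO_v)$ is hyperspecial, then $\varepsilon_v=q_v^N/|\cG_v(\F_v)|$.

\smallskip
In the hyperspecial case, the order formula for finite groups of Lie type gives
\begin{equation}\label{eq:order}
(1-q_v^{-2})^r\le q_v^{-N}|\cG_v(\F_v)|\le(1+q_v^{-2})^r,
\end{equation}
where $r$ is the absolute rank.

\begin{lemma}\label{signs}
Let $F\neq\Q$ be a number field and let $\Sigma$ be a set of real places of $F$. There is a nonzero $\beta\in\cO_F$, negative at the places of $\Sigma$ and positive at the other real places, such that for either sign
\[
\rd F(\sqrt{\pm\beta})\le2\,(\rd F)\,(4\rd F)^{|\Sigma|/2}.
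\]
\end{lemma}

\begin{proof}
Let $n=[F:\Q]$ and $w\in\Sigma$. Minkowski's convex body theorem gives a nonzero $\theta\in\cO_F$ with $|\theta|_w<2\sqrt{D_F}$ and $|\theta|_v<1$ at all other archimedean places. Since $|\Nm\theta|\ge1$, we have $|\theta|_w>1$. So $\beta_w=1-\theta^2$ is negative at $w$ and positive at the other real places, and
\[
|\Nm\beta_w|\le2^{n+1}D_F\le(4\rd F)^n.
\]
Put $\beta=\prod_{w\in\Sigma}\beta_w$ and $F'=F(\sqrt{\pm\beta})$. If $F'=F$, the bound is clear. Otherwise the relative discriminant divides $4\beta$, so $D_{F'}\le D_F^2\,4^n|\Nm\beta|$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{base}]
Let $\fh$ have $a$ absolutely simple factors and $a'$ complex simple factors. They all have the same absolute type $\Phi$.

\emph{The field.}
If $a'=0$, take $k$ of degree $d$ from (I). Otherwise take $F$ of degree $d/2$ from (I), apply Lemma~\ref{signs} with $|\Sigma|=a'$, and put $k=F(\sqrt\beta)$. In both cases $k$ has degree $d$, exactly $a'$ complex places, and root discriminant bounded independently of $d$. For large $d$ it has more than $a$ real places.

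\emph{The group.}
To $a$ real places assign the simply connected real forms corresponding to the absolutely simple factors of $\fh$. To the other real places assign the compact form of type $\Phi$. Give a real place the sign $+$ if its assigned form is an inner form of the split group, and the sign $-$ otherwise. All but at most $a$ real places have the same sign. By Lemma~\ref{signs}, there is $\beta'\in\cO_k$ with exactly these signs such that $l=k(\sqrt{\beta'})$ satisfies $\rd l\le\delta$, where $\delta$ depends only on $H$. If all signs are $+$, take $\beta'=1$. We have
\begin{equation}\label{eq:disc}
D_k\le\delta^d,\qquad
\prod_{v\text{ finite, ramified in }l}q_v\ \le\ D_l/D_k^{[l:k]}\le\delta^{2d}.
\end{equation}

Let $\G_0$ be the simply connected quasi-split $k$-group of type $\Phi$ with splitting field $l$. It exists, because $l\ne k$ only if $\Phi$ has a diagram involution. Such an involution is unique up to conjugacy, so each assigned real form is an inner form of $\G_0$ over $k_v$.

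Fix a place $v_0$ above $2$. By (II), there is an inner form $\G$ of $\G_0$ which has the assigned forms at the real places and is quasi-split at every finite $v\ne v_0$. The product of its noncompact archimedean factors is $\widetilde H$. Since $\G$ is compact at some real place, it is $k$-anisotropic, and its arithmetic subgroups are cocompact.

\emph{The lattice.}
Let $V$ consist of $v_0$ and the finite places ramified in $l$. For finite $v\notin V$, the group $\G$ is quasi-split over $k_v$ and splits over an unramified extension. So we can choose a hyperspecial parahoric $P_v=\cG_v(\cO_v)$. For almost all $v$ we take it from one integral model of $\G$, which makes the family coherent. For $v\in V$ choose any parahoric $P_v$. Put $\Lambda=\G(k)\cap\prod_vP_v$. By \eqref{eq:order} and \eqref{eq:disc},
\[
\prod_v\varepsilon_v\le\zeta_k(2)^r\prod_{v\in V}q_v^N\le\zeta(2)^{rd}\,(2\delta^2)^{Nd}.
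\]
Now (III) and \eqref{eq:disc} give (1).

\emph{The prime.}
Fix a prime $p>\max(N,\delta^8)$. For $v\mid p$, let $e_v$ and $f_v$ be the ramification index and residue degree over $p$. Let $S$ be the set of $v\mid p$ which have $e_v=1$ and are unramified in $l$. Since $p^{\sum_{v\mid p}(e_v-1)f_v}$ divides $D_k$, the bounds \eqref{eq:disc} give
\[
\sum_{v\mid p,\ e_v>1}e_vf_v\le2\sum_{v\mid p}(e_v-1)f_v\le\frac d4,
\qquad
\sum_{v\mid p,\ v\text{ ramified in }l}f_v\le\frac d4 .
\]
As $\sum_{v\mid p}e_vf_v=d$, it follows that $\sum_{v\in S}f_v\ge d/2$. The set $S$ is disjoint from $V$. By strong approximation \cite[Theorem 7.12]{PlR}, $\Lambda$ is dense in $\prod_{v\in S}P_v$. So $S$ is good.
\end{proof}

\section{Proof of Theorem~\ref{A}}

Let $d$ be a large power of two, and take $p,k,\G,\Lambda,S$ from Proposition~\ref{base}. Put $R=\prod_{v\in S}\F_v$ and $n=\dim_{\F_p}R$, so that $d/2\le n\le d$. By density and (F1),
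\[
Q:=\Lambda/\Lambda(2)\cong\prod_{v\in S}\cG_v(\cO_v/p^2),
\qquad
\Lambda(1)/\Lambda(2)\cong\bigoplus_{v\in S}\bar L_v .
\]
The group $Q$ acts on this abelian normal subgroup through the adjoint action of its quotient $\prod_{v\in S}\cG_v(\F_v)$. By \eqref{eq:order}, $|Q|\le p^{3Nd}$.

\emph{Shears.}
Let $v\in S$. In the special fibre of $\cG_v$, choose a Borel subgroup and a maximal torus in it, both defined over $\F_v$. The highest root $\alpha$ is Galois invariant. So the coroot $\alpha^\vee$ is defined over $\F_v$, and so is some parametrization $u_v\colon\mathbb G_a\to U_\alpha$ of the root group. Put
\[
Y_v=-\tfrac12\,\mathrm d\alpha^\vee(1),\qquad Z_v=\mathrm du_v(1).
\]
These are linearly independent elements of $\bar L_v$, and $[Z_v,Y_v]=Z_v$. For $t,y,z\in\F_v$ we have
\[
\Ad(u_v(t))(yY_v+zZ_v)=yY_v+(z+ty)Z_v .
\]
Thus $\bigoplus_{v\in S}(\F_vY_v\oplus\F_vZ_v)$ is a copy of $R^2$ in $Q$ on which every shear is induced by conjugation. Only one root was used, so type $\mathrm A_1$ is included.

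\emph{The family.}
Proposition~\ref{finite} gives at least $p^{\lfloor d/10\rfloor^2}$ distinct subgroups $W_f\le\Lambda(1)/\Lambda(2)$ which are almost conjugate in $Q$. Their preimages $\Lambda_f\le\Lambda(1)$ are almost conjugate in $\Lambda$. They are torsion-free by (F3), and have covolume at most $(C_0p^{3N})^d$.

By (F1), $\rho(\Ad\Lambda_f)=\{1+p\ad\xi:\xi\in W_f\}$. These groups are distinct, because $\ad$ is injective on each $\bar L_v$ by (F2). By Lemma~\ref{few}, each equivalence class therefore contains $\Lambda_f$ for at most $d\,p^{\kappa d}$ values of $f$. For large $d$, the number of equivalence classes is at least
\[
d^{-1}p^{\lfloor d/10\rfloor^2-\kappa d}\ge p^{d^2/200}.
\]

\emph{Passing to $H$.}
If $H$ is linear, it is the quotient of $\widetilde H$ by a finite central subgroup. We take the images of $\Lambda$ and of the $\Lambda_f$. The torsion-free groups $\Lambda_f$ map injectively. If $H$ is not linear, we take the preimages in $H$ of $\Ad\Lambda$ and of the $\Ad\Lambda_f$. In both cases almost conjugacy and inequivalence are preserved, and covolumes change by a bounded factor.

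So there is $C_1=C_1(H)>1$ such that, for every large power of two $d$, there is a family as in the theorem with at least $p^{d^2/200}$ members, of covolume at most $C_1^d$. Given a large $x$, take the largest power of two $d$ with $C_1^d\le x$. Then $d>\log x/(2\log C_1)$, and the theorem follows with
\[
c=\frac{\log p}{800\,(\log C_1)^2}.
\]
\qed

\section{Proof of Theorem~\ref{B}}

We use a theorem of Pyber \cite[Theorem 1.3]{Lu}, which depends on the classification of finite simple groups: \emph{there is an absolute constant $b_0$ such that every finite group has at most $m^{b_0}$ core-free maximal subgroups of index $m$.}

Let $\mathcal U$ be a family of subgroups $U$ of index $n$ in a group $\Gamma$, with all $\C[\Gamma/U]$ isomorphic to one representation $\pi$. Each $U$ contains $\ker\pi$, so we may assume that $\Gamma$ is finite. For each $U\in\mathcal U$ choose a chain
\[
\Gamma=K_0>K_1>\dots>K_j=U
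\]
with $K_i$ maximal in $K_{i-1}$, of index $m_i\ge2$. Then $m_1\cdots m_j=n$ and $j\le\log_2n$. There are at most $n^2$ possible sequences $(m_i)$. This follows by induction on $n$, since $\sum_{m\ge2}(n/m)^2<n^2$.

Fix the sequence, and suppose that $K=K_{i-1}$ is known. We count the possibilities for $M=K_i$. There are embeddings of $K$-representations
\[
\C[K/M]\subset\C[K/U]\subset\pi|_K .
\]
Let $\sigma$ be a nontrivial irreducible constituent of $\C[K/M]$. It has a nonzero $M$-fixed vector, and its kernel contains the core of $M$ in $K$. If $\ker\sigma\not\subset M$, then $K=M\ker\sigma$ would fix that vector, which is impossible. So $\ker\sigma$ equals the core of $M$.

The fixed representation $\pi|_K$ has at most $n$ irreducible constituents. Hence there are at most $n$ possibilities for the core of $M$, and by Pyber's theorem at most $n\,m_i^{b_0}$ possibilities for $M$. Multiplying over $i$ and summing over the sequences gives
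\[
|\mathcal U|\le n^2\cdot n^{\log_2n}\cdot n^{b_0}.
\]

For the second assertion, note that $H$ has finite index in $\Aut(H)$. By the Kazhdan--Margulis theorem \cite{KM}, covolumes of lattices in $H$ are bounded below. So a lattice of covolume at most $x$ has index $O(x)$ in any lattice of $\Aut(H)$ containing it. This gives $\mathrm S_H(x)\le x^{\log_2x+O(1)}$. The lower bound is Theorem~\ref{A}. \qed

\section{Proof of Theorem~\ref{C}}

We may replace $\Gamma$ by a subgroup of finite index. We claim that, after doing so, there are a constant $C\ge1$, finite groups $Q_1,Q_2,\dots$, and surjections $\rho_j\colon\Gamma\to Q_1\times\dots\times Q_j$ for $j\ge2$, such that:
\begin{enumerate}
\item[(a)] each $Q_i$ has $D_8$ as a subquotient;
\item[(b)] $|Q_1\times\dots\times Q_j|\le e^{Cj\log j}$;
\item[(c)] each equivalence class of lattices contains $\rho_j^{-1}(W)$ for at most $e^{Cj\log j}$ subgroups $W$.
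\end{enumerate}

In both cases below, $p_1<p_2<\cdots$ are the sufficiently large primes that split completely in a fixed number field. This field is chosen to contain the eighth roots of unity and the field of definition of the group $\G$ that appears, and to split $\G$. By Chebotarev's theorem, $\log(p_1\cdots p_j)=O(j\log j)$. Each $Q_i$ will have order $p_i^{O(1)}$, which gives (b). A root subgroup $\SL_2$ will give $Q_i$ the subquotient $\PSL_2(\F_{p_i})$. This group contains $D_8$ because $p_i\equiv1\pmod8$, which gives (a).

\emph{Suppose that $\Gamma$ is arithmetic.}
We may assume that $\Gamma=\Ad\Lambda$, with $k,\G,\Lambda$ as in Section~\ref{sec:few}. By strong approximation, the closure of $\Lambda$ in the finite adelic points of $\G$ is compact and open. So every nonempty finite set of places avoiding a fixed finite set is good. Choose places $v_i\mid p_i$, and let $\rho_j$ be the map $\rho$ for $S=\{v_1,\dots,v_j\}$. Its image is the product of the groups $Q_i=\Ad\cG_{v_i}(\Z/p_i^2)$. Property (c) follows from Lemma~\ref{few}.

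\emph{Suppose that $\Gamma$ is not arithmetic.}
It is a finitely generated linear group in characteristic zero and is not virtually solvable. We apply strong approximation for linear groups, in the form of the Lubotzky alternative \cite[Window 9]{LS}. It gives a nontrivial simply connected semisimple $\Q$-group $\G$, a finite set of primes $S_0$, and a finite index subgroup of $\Gamma$ whose profinite completion maps onto $\prod_{p\notin S_0}\G(\Z_p)$. Replace $\Gamma$ by this subgroup, and put $Q_i=\G(\F_{p_i})$.

By Margulis's commensurator theorem \cite{Ma}, $\Gamma$ has finite index $I$ in its commensurator in $\Aut(H)$. Two equivalent finite index subgroups of $\Gamma$ are conjugate in this commensurator. So a finite index subgroup $\Delta$ is equivalent to at most $I\,[\Gamma:\Delta]$ subgroups of $\Gamma$. This gives (c), after enlarging $C$, and proves the claim.

By (a), $D_8^j$ is a subquotient of $Q_1\times\dots\times Q_j$. Corollary~\ref{dihedral} therefore gives $2^{\lfloor j/5\rfloor^2}$ distinct almost conjugate subgroups of this product. Their preimages in $\Gamma$ are almost conjugate, and have index at most $e^{Cj\log j}$ by (b). By (c), for large $j$ they lie in at least $2^{j^2/50}$ equivalence classes. Taking $j=\lfloor\log n/(C\log\log n)\rfloor$ proves the theorem. \qed

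\end{document}
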